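# A short proof of unique ergodicity for the stochastic nonlinear Schrödinger equation with large damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Ferrario and Zanella proved that the damped nonlinear Schrödinger equation on $\mathbb R^d$, $d\le3$, with additive noise has a unique invariant measure when the damping is large. We give a short proof of both existence and uniqueness. It uses no Strichartz estimates, no $L^\infty$ bounds and no ergodic theorem. It works in every dimension, for all mass-subcritical focusing and all energy-subcritical defocusing powers.

## 1. Introduction

Consider, on $\mathbb R^d$, the equation
$$
du+\big(i\Delta u+i\alpha|u|^{2\sigma}u+\lambda u\big)\,dt=\sum_{j\ge1}\varphi_j\,dW_j,\qquad u(0)=x\in H^1. \tag{1}
$$
Here $\lambda>0$, $\alpha=\pm1$, and the $W_j$ are independent real Brownian motions. We assume
$$
B:=\sum_j\|\varphi_j\|_{H^1}^2<\infty,\qquad \sigma>0,\qquad
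\begin{cases}\sigma d<2&\text{if }\alpha=1\ \text{(focusing)},\\ \sigma(d-2)<2&\text{if }\alpha=-1\ \text{(defocusing)}.\end{cases} \tag{2}
$$
Thus the noise is $\Phi\,dW$ for an arbitrary Hilbert–Schmidt operator $\Phi$ with values in $H^1$, and $\varphi_j=\Phi e_j$. An invariant measure always means an invariant Borel probability measure on $H^1$. We write $\|\cdot\|_s$ for the $L^s$ norm.

### Known results

Invariant measures exist for every $\lambda>0$, by work of Kim [9] and of Ekren, Kukavica and Ziane [7].

Brzeźniak, Ferrario and Zanella [1, Theorem 5.1] proved uniqueness for large $\lambda$ when $d\le 3$, assuming $\sigma<(1+\sqrt{17})/4$ if $d=3$. Nguyen and Seong [12] weakened this restriction to $\sigma<3/2$, and obtained polynomial mixing under further hypotheses. To our knowledge, theirs is the best uniqueness result for large damping. In a different direction, Nersesyan and Pan [11] treat arbitrary damping for the defocusing cubic equation on $\mathbb R$, with smooth, sufficiently non-degenerate noise and measures carried by $H^2$.

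Both [1] and [12] compare two solutions in $L^2$. This requires control of $\int_0^t\|u\|_\infty^{2\sigma}\,ds$, which the energy does not provide when $d\ge2$. They obtain it from deterministic and stochastic Strichartz estimates and from Sobolev estimates of the nonlinearity, with a case analysis in $d$ and $\sigma$. This step causes the restrictions on $d$ and $\sigma$. Both papers take existence from the asymptotic compactness theorem of [7].

### The result

Put $p=2\sigma+2$. Let $r=2$ if $\alpha=1$ and $r=p$ if $\alpha=-1$. Define
$$
b(\lambda)=\lambda^{-1-1/\sigma}\sum_j\Big(\lambda^{d/2-1}\|\nabla\varphi_j\|_2^2+\lambda^{d/r}\|\varphi_j\|_r^2\Big).
$$

**Theorem.** *Let $d\ge1$ and assume (2). There is $c=c(d,\sigma)>0$ such that, if $b(\lambda)\le c$, then (1) has exactly one invariant measure $\mu$. Moreover, for every $x\in H^1$, the law of $u(t)$ converges weakly to $\mu$, as a measure on $L^p$, when $t\to\infty$.*

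By (2), the number $\kappa:=1+\frac1\sigma-\frac d2$ is positive, and $b(\lambda)\le CB\lambda^{-\kappa}$ for $\lambda\ge1$. So the theorem applies to all sufficiently large $\lambda$. In Section 6 we check that it also covers the quantitative condition of [1], whose multiplicative constant is unspecified. The cases $d\ge4$, and $d=3$ with $3/2\le\sigma<2$, appear to be new.

The linear case $\sigma=0$, formally allowed in [1], is immediate for every $\lambda>0$. Every solution then converges in law in $H^1$ to $\sum_j\int_0^\infty e^{-(\lambda+i\alpha+i\Delta)s}\varphi_j\,dW_j(s)$, and the law of this random variable is the only invariant measure.

### What makes the proof simpler

We compare solutions in a norm built on $L^p$ instead of $L^2$. The Lipschitz constant of the nonlinearity then involves only $\|u\|_p$, which the energy controls. Consequently:

- No regularity theory is needed. Sections 3–4 and Appendices A, C and D of [1] are replaced by one application of Gronwall's lemma (Lemma 1).
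- Rescaling turns large damping into small noise. The moment bounds then follow from one drift inequality, with no powers of $\lambda$ to track (Lemma 2).
- Existence and uniqueness follow from the same estimate. We need neither asymptotic compactness, nor ergodic measures, nor Birkhoff's theorem.

The individual tools are classical. Estimating differences of solutions by the dispersive inequality goes back to Ginibre and Velo [8]. Our norm is an unweighted relative of one used by Cazenave and Weissler [3]. Removing a weakly singular kernel by Hölder's inequality is a standard device; see [10]. As in [1], we drive two solutions by the same noise. As in [1, 5], we add a power of the mass to the focusing energy.

## 2. Standard facts and a rescaling

Let $S(t)=e^{-it\Delta}$, a unitary group on $H^1$, and let $F(u)=|u|^{2\sigma}u$. By (2),
$$
\theta:=d\Big(\frac12-\frac1p\Big)=\frac{\sigma d}{2\sigma+2}<1,
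$$
and $H^1\subset L^p$ continuously. Interpolation between unitarity on $L^2$ and the explicit kernel of $S(t)$ gives the dispersive inequality [2, Proposition 2.2.3]:
$$
\|S(t)g\|_p\le t^{-\theta}\|g\|_{p'},\qquad t>0. \tag{3}
$$

The only result about (1) that we quote is its well-posedness, together with the mass and energy identities. It is due to de Bouard and Debussche [4, Section 3]; see [7, Section 3] for the statement with damping.

**Well-posedness.** *Under (2), for each $x\in H^1$, equation (1) has a unique global mild solution $u^x$ with continuous paths in $H^1$. These solutions form a Markov family, with semigroup $P_tf(x)=\mathbb Ef(u^x(t))$. If $G$ is the mass $\mathcal M(u)=\|u\|_2^2$ or the energy $\mathcal H(u)=\frac12\|\nabla u\|_2^2-\frac\alpha p\|u\|_p^p$, then*
$$
dG(u)=\Big(-\lambda G'(u)u+\frac12\sum_jG''(u)(\varphi_j,\varphi_j)\Big)dt+\sum_jG'(u)\varphi_j\,dW_j. \tag{4}
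$$

Derivatives are taken in $H^1$ viewed as a real space. By the finite-dimensional Itô formula, (4) also holds when $G$ is any polynomial in $\mathcal M$ and $\mathcal H$.

**Reduction to $\lambda=1$.** If $u$ solves (1), then $\lambda^{-1/(2\sigma)}u(t/\lambda,\,\cdot/\sqrt\lambda)$ solves (1) with damping $1$, Brownian motions $\sqrt\lambda\,W_j(t/\lambda)$, and coefficients
$$
\tilde\varphi_j=\lambda^{-\frac12-\frac1{2\sigma}}\varphi_j(\cdot/\sqrt\lambda).
$$
A change of variables gives $\sum_j(\|\nabla\tilde\varphi_j\|_2^2+\|\tilde\varphi_j\|_r^2)=b(\lambda)$. The spatial rescaling is an isomorphism of $H^1$ and of $L^p$, so it preserves the conclusions of the theorem.

In Sections 3–5 we therefore assume
$$
\lambda=1,\qquad b=\sum_j|\varphi_j|^2,\qquad\text{where } |h|^2:=\|\nabla h\|_2^2+\|h\|_r^2,
$$
and prove the theorem for small $b$. Fix an integer $m\ge2$ so large that
$$
q:=\frac{mp}{2\sigma}\quad\text{satisfies}\quad \theta q'<1.
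$$
Let $V_R=\{x\in H^1:\|x\|_{H^1}\le R\}$. Constants $C,C_1,C_2$ depend only on $d$ and $\sigma$, and $C_R$ may also depend on $R$.

## 3. The difference of two solutions

Define a norm on $H^1$ by
$$
\|h\|_*=\sup_{\tau\ge0}\|S(\tau)h\|_p .
$$
It satisfies $\|h\|_p\le\|h\|_*\le C\|h\|_{H^1}$.

**Lemma 1.** *Let $u=u^x$ and $v=u^y$ be driven by the same noise. Almost surely, for all $t\ge0$,*
$$
\|u(t)-v(t)\|_*\le2\|x-y\|_*\exp\Big(-\frac t2+C_1\int_0^t\big(\|u(s)\|_p^{mp}+\|v(s)\|_p^{mp}\big)\,ds\Big).
$$

*Proof.* The noise cancels in $w=u-v$, so
$$
w(t)=e^{-t}S(t)w(0)-i\alpha\int_0^te^{-(t-s)}S(t-s)\big(F(u(s))-F(v(s))\big)\,ds. \tag{5}
$$
Pointwise, $|F(u)-F(v)|\le C(|u|^{2\sigma}+|v|^{2\sigma})|w|$. Since $1/p'=(2\sigma+1)/p$, Hölder's inequality gives
$$
\|F(u)-F(v)\|_{p'}\le Ca\,\|w\|_p\le Ca\,\|w\|_*,\qquad a:=\|u\|_p^{2\sigma}+\|v\|_p^{2\sigma}.
$$

Apply $S(\tau)$ to (5) and take $L^p$ norms. Use (3) and $(\tau+t-s)^{-\theta}\le(t-s)^{-\theta}$, and then take the supremum over $\tau\ge0$. For the continuous function $z(t)=e^{t/2}\|w(t)\|_*$ this gives
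$$
z(t)\le z(0)+C\int_0^te^{-(t-s)/2}(t-s)^{-\theta}\,a(s)z(s)\,ds .
$$
The kernel $e^{-s/2}s^{-\theta}$ belongs to $L^{q'}(0,\infty)$ because $\theta q'<1$. By Hölder's inequality in time,
$$
z(t)^q\le2^qz(0)^q+C\int_0^ta(s)^qz(s)^q\,ds .
$$
Since $2\sigma q=mp$, we have $a^q\le C(\|u\|_p^{mp}+\|v\|_p^{mp})$. Gronwall's lemma finishes the proof. ∎

## 4. The energy bound

**Lemma 2.** *There is $c_0=c_0(d,\sigma)\in(0,1]$ such that the following holds if $b\le c_0$. For $x\in V_R$ and $t\ge0$, there is a random variable $Y_t^x$ with*
$$
\int_0^t\|u^x(s)\|_p^{mp}\,ds\le C_2bt+Y^x_t,\qquad \mathbb E|Y^x_t|\le C_R(1+\sqrt t). \tag{6}
$$
*Moreover, $D:=\sup_{t\ge0}\mathbb E\|u^0(t)\|_{H^1}^2$ is finite.*

*Proof.* **The Lyapunov function.** Put
$$
Q(u)=\tfrac12\|\nabla u\|_2^2+A\big(\|u\|_2^2+\|u\|_2^{2k}\big),\qquad \Psi(u)=Q(u)-\frac\alpha p\|u\|_p^p,
$$
where $A\ge0$ and the integer $k\ge1$ are chosen as follows.

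If $\alpha=-1$, take $A=0$. Then $\Psi'(u)u=2Q+\|u\|_p^p\ge\Psi$.

If $\alpha=1$, use the Gagliardo–Nirenberg inequality $\|u\|_p^p\le C\|\nabla u\|_2^{\sigma d}\|u\|_2^{p-\sigma d}$. Since $\sigma d<2$, Young's inequality gives an $A$ such that
$$
\|u\|_p^p\le\tfrac12\|\nabla u\|_2^2+A\|u\|_2^{2\gamma},\qquad \gamma:=1+\frac{2\sigma}{2-\sigma d}.
$$
Take $k=\lceil\gamma\rceil$. Then $\|u\|_p^p\le Q$. Hence $Q/2\le\Psi\le Q$ and $\Psi'(u)u\ge2Q-\|u\|_p^p\ge\Psi$.

In both cases $\Psi$ is a polynomial in $\mathcal M$ and $\mathcal H$, is bounded on each $V_R$, and satisfies
$$
Q(u)+\|u\|_p^p\le C\Psi(u),\qquad \Psi'(u)u\ge\Psi(u). \tag{7}
$$

Each term of $\Psi$ is a multiple of $[u]^\ell$, with $\ell\ge2$, where $[\cdot]$ is $\|\nabla\cdot\|_2$, $\|\cdot\|_p$ or, only if $\alpha=1$, $\|\cdot\|_2$. By Hölder's inequality, its first and second derivatives in a direction $h$ are bounded by $C[u]^{\ell-1}[h]$ and $C[u]^{\ell-2}[h]^2$. We have $[u]^\ell\le C\Psi(u)$ by (7). We also have $[h]\le C|h|$, by the choice of $r$ and the Sobolev embedding. Therefore
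$$
|\Psi'(u)h|\le C(1+\Psi(u))\,|h|,\qquad |\Psi''(u)(h,h)|\le C(1+\Psi(u))\,|h|^2. \tag{8}
$$

**The drift inequality.** Let $G=\Psi^n$ with $n\in\{m,2m\}$. By the chain rule, (8) holds with $G$ in place of $\Psi$. By (7), $G'(u)u\ge nG\ge2G$. So the drift in (4) is at most $-2G+Cb(1+G)$. Choose $c_0\le 1$ with $Cc_0\le1$. Then, along $u=u^x$,
$$
dG\le(-G+Cb)\,dt+dN,\qquad d\langle N\rangle\le C(1+G^2)\,dt, \tag{9}
$$
where $N$ is the continuous local martingale in (4), with $N_0=0$.

Multiply the first inequality by $e^t$, localize, and apply Fatou's lemma. This gives
$$
\mathbb E\,\Psi(u^x(t))^n\le e^{-t}\Psi(x)^n+Cb\le C_R,\qquad n\in\{m,2m\}. \tag{10}
$$

Now take $n=m$ in (9). Integrating, and using $G\ge0$, we get
$$
\int_0^t\Psi(u^x(s))^m\,ds\le Cbt+\Psi(x)^m+N_t .
$$
By (10) with $n=2m$, we have $\mathbb EN_t^2\le\mathbb E\langle N\rangle_t\le C_Rt$. Since $\|u\|_p^{mp}\le C\Psi(u)^m$, this proves (6) with $Y_t^x=C(\Psi(x)^m+N_t)$.

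Finally, (7) and (10) bound $\mathbb E\|\nabla u^0(t)\|_2^2$ uniformly in $t$. By (4), the drift of the mass is $-2\mathcal M+\sum_j\|\varphi_j\|_2^2$. The argument used for (10) then gives $\mathbb E\|u^0(t)\|_2^2\le\frac12\sum_j\|\varphi_j\|_2^2$. Thus $D<\infty$. ∎

## 5. Proof of the theorem

Assume $b\le c:=\min\{c_0,(8C_1C_2)^{-1}\}$. For $x,y\in V_R$, the two lemmas give
$$
\|u^x(t)-u^y(t)\|_*\le2\|x-y\|_*\,e^{-t/4+Z_t},\qquad \mathbb E|Z_t|\le C_R(1+\sqrt t),
$$
where $Z_t=C_1(Y^x_t+Y^y_t)$. Split according to whether $Z_t\le\Lambda$, and use Markov's inequality. For every $\Lambda>0$,
$$
\mathbb E\big[1\wedge\|u^x(t)-u^y(t)\|_*\big]\le2e^{\Lambda-t/4}\|x-y\|_*+\frac{C_R(1+\sqrt t)}{\Lambda}. \tag{11}
$$

Let $X$ be the completion of $(H^1,\|\cdot\|_*)$. It is a separable Banach space. Closed balls of $H^1$ are weakly compact in $H^1$, hence weakly compact in $X$, hence closed in $X$. These balls generate the Borel $\sigma$-algebra of $H^1$. So probability measures on $H^1$ are the same as probability measures on $X$ carried by $H^1$.

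Let $\mathcal L$ be the set of $1$-Lipschitz functions $f:X\to[0,1]$. The distance
$$
\beta(\mu,\nu)=\sup_{f\in\mathcal L}|\mu(f)-\nu(f)|
$$
is a complete metric for weak convergence of probability measures on $X$ [6, Theorem 11.3.3 and Corollary 11.5.5].

For $f\in\mathcal L$, the left side of (11) bounds $|P_tf(x)-P_tf(y)|$. This has two consequences.

**(a)** As $t\to\infty$, $\varepsilon_R(t):=\sup_{f\in\mathcal L}\sup_{x\in V_R}|P_tf(x)-P_tf(0)|\to0$. To see this, take $\Lambda=t/8$.

**(b)** For fixed $t$ and $f\in\mathcal L$, the function $P_tf$ is $\|\cdot\|_*$-continuous on $V_R$. To see this, let $\|x-y\|_*\to0$ and then $\Lambda\to\infty$.

**Existence.** Let $\mu_t$ be the law of $u^0(t)$. By Lemma 2, $\mu_t(V_R)\ge1-D/R^2$ for all $t$. The Markov property gives, for all $s\ge0$,
$$
\beta(\mu_{t+s},\mu_t)=\sup_{f\in\mathcal L}\Big|\int\big(P_tf(x)-P_tf(0)\big)\,\mu_s(dx)\Big|\le\varepsilon_R(t)+\frac D{R^2}.
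$$
By (a), the family $(\mu_t)$ is Cauchy as $t\to\infty$. So it converges weakly to a probability measure $\mu$ on $X$. Since $V_R$ is closed in $X$, we have $\mu(V_R)\ge1-D/R^2$. In particular $\mu(H^1)=1$.

Fix $t\ge0$ and $f\in\mathcal L$. By (b) and Tietze's extension theorem, $P_tf$ agrees on $V_R$ with a continuous function $g:X\to[0,1]$. Hence
$$
|\mu(P_tf)-\mu_{s+t}(f)|=|\mu(P_tf)-\mu_s(P_tf)|\le|\mu(g)-\mu_s(g)|+\frac{2D}{R^2}.
$$
Let $s\to\infty$ and then $R\to\infty$. We obtain $\mu(P_tf)=\mu(f)$ for every $f\in\mathcal L$. So $\mu$ is invariant.

**Convergence and uniqueness.** For $f\in\mathcal L$ we have $P_tf(0)=\mu_t(f)\to\mu(f)$. By (a), $P_tf(x)\to\mu(f)$ for every $x\in H^1$. Since $\|\cdot\|_p\le\|\cdot\|_*$, this implies the stated weak convergence on $L^p$.

If $\nu$ is any invariant measure, dominated convergence gives
$$
\nu(f)=\nu(P_tf)\longrightarrow\mu(f)\qquad\text{for all } f\in\mathcal L.
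$$
Hence $\nu=\mu$. ∎

## 6. Comparison with the condition in [1]

This section is not used in the proof. We return to general $\lambda$, and follow the numbering of the May 2022 arXiv version of [1]. There $d\in\{2,3\}$, and $\sigma<(1+\sqrt{17})/4<3/2$ if $d=3$.

The hypothesis of [1, Theorem 5.1] is $\lambda>2\phi_5(\lambda)$. The function $\phi_5$ is an upper bound for $\int\|x\|_\infty^{2\sigma}\,d\mu$, constructed in [1, Proposition 4.1] by inserting moment bounds into [1, (3.1)]. It is specified only up to a sufficiently large factor depending on $d$ and $\sigma$. This factor must also absorb the constant $C_\sigma$ in the proof of that theorem. We show that, with this factor large enough, the hypothesis implies $b(\lambda)\le c$, for every $\lambda>0$ and every noise.

Let $B_0=\sum_j\|\varphi_j\|_2^2$, and put
$$
K=\begin{cases}B/\lambda+(B/\lambda)^{1+\sigma}&\text{if }\alpha=-1,\\ (B+B_0^\gamma)/\lambda&\text{if }\alpha=1.\end{cases}
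$$
The contributions of the first and third terms of [1, (3.1)] show that
$$
\phi_5(\lambda)\ge C_0\big(K^\sigma+K^{\sigma(2\sigma+1)}\big),
$$
where $C_0$ is the unspecified factor.

We have $1/\kappa=\sigma$ if $d=2$, and $1/\kappa=2\sigma/(2-\sigma)$ if $d=3$. In both cases $\sigma\le1/\kappa\le\sigma(2\sigma+1)$; for $d=3$ this uses $\sigma\le3/2$. So $\lambda>2\phi_5(\lambda)$ implies $\lambda\ge C_0K^{1/\kappa}$, that is,
$$
\delta:=\lambda^{-\kappa}K\le C_0^{-\kappa}.
$$
The gradient part of $b(\lambda)$ is at most $\lambda^{-\kappa-1}B\le\delta$. The other part is bounded as follows.

- If $\alpha=-1$, it is at most $C\lambda^{-\kappa/(1+\sigma)}B/\lambda\le C\delta^{1/(1+\sigma)}$.
- If $\alpha=1$, it equals $\lambda^{-\kappa}B_0$. For $\lambda\le1$ this is at most $\delta$. For $\lambda\ge1$ it is at most $\delta^{1/\gamma}$, because $\kappa\gamma=\kappa+\gamma\ge\kappa+1$.

Thus $b(\lambda)\le c$ once $C_0$ is large in terms of $d$ and $\sigma$, which recovers [1, Theorem 5.1]. Neither paper computes its numerical constant.

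The dependence on the noise can be strictly better here. Since $\phi_5$ also contains a term proportional to $B^\sigma$, the condition of [1] for the defocusing cubic equation requires $\lambda\gtrsim B$. For large $B$, our theorem requires only $\lambda\gtrsim B^{2/3}$ when $d=2$, and $\lambda\gtrsim B^{4/5}$ when $d=3$.
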